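\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Exact spatial regularity of OU processes]{Exact spatial regularity of Ornstein--Uhlenbeck processes with subordinated white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear evolution equations driven by a cylindrical Wiener process time-changed by an arbitrary subordinator. The sufficient conditions for spatial regularity found by Brze\'zniak and Zabczyk are replaced by necessary and sufficient ones. We determine all pairs of a Banach space and a subordinator for which stochastic integrability is decided by the radonifying norm of the integrand. For analytic semigroups an exact test is given in real interpolation spaces, with no geometric assumption. For the fractional Laplacian we characterize spatial continuity, and H\"older regularity of every order, in terms of the drift and the intensity measure of the subordinator.
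\end{abstract}

\maketitle

\section{Introduction}

A linear equation with additive Gaussian noise has a solution in a given Banach space exactly when a certain explicit operator is $\gamma$-radonifying, see \cite{vNW}. For noise with jumps the picture is less complete. We consider here the L\'evy white noise of Brze\'zniak and Zabczyk \cite{BZ}, that is $Y(t)=W(Z(t))$, where $W$ is a cylindrical Wiener process on a Hilbert space $H$ and $Z\not\equiv0$ is an independent subordinator,
\begin{equation}\label{psi}
\E e^{-rZ(t)}=e^{-t\psi(r)},\qquad \psi(r)=br+\int_0^\infty(1-e^{-r\xi})\,\rho(d\xi).
\end{equation}
If $A$ generates a semigroup $S$, the Ornstein--Uhlenbeck process solving $dX=AX\,dt+dY$, $X(0)=0$, is $X(t)=\int_0^tS(t-s)\,dY(s)$. Its spatial regularity is thus a special case of the following question: for which operator-valued functions $\Psi$ does $\int_0^T\Psi\,dY$ exist in a given Banach space $E$?

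The main result of \cite{BZ} is its Theorem 4.1 (we use the numbering of the arXiv version). It gives a sufficient condition: for some $p\in(0,2]$ the space $E$ has type $p\vee1$, and
\begin{equation}\label{BZcond}
\int_0^1\xi^{p/2}\rho(d\xi)<\infty,\qquad \int_0^T\|\Psi(s)\|^p_{L(U,E)}\,ds<\infty ,
\end{equation}
where $U$ is an auxiliary space carrying $W$. Riedle \cite{R1} dispensed with $U$ and obtained, for general cylindrical L\'evy processes, a characterization in Hilbert spaces and sufficient conditions in spaces of type $p$; see also \cite{KR}. For $\alpha$-stable noise and a diagonal semigroup on a Hilbert space, the criterion is integrability of $\|S(\cdot)\|_{HS}^\alpha$, see \cite{R2}. Van Neerven and Riedle \cite{vNR} described the L\'evy measures on $L^q$ spaces, $1<q<\infty$, and, through a random norm, on UMD spaces. These results give no explicit criterion in spaces of continuous or H\"older continuous functions.

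Let $\|\cdot\|_R$ be the norm of the space $R(H,E)$ of $\gamma$-radonifying operators. The scalar theory of Urbanik and Woyczy\'nski \cite{UW} suggests the test
\begin{equation}\label{T}
\int_0^T\psi\big(\|\Psi(s)\|_R^2\big)\,ds<\infty .
\end{equation}
Its exact range of validity is governed by one number, the upper Matuszewska index
\[
\alpha(Z)=\inf\Big\{\alpha>0:\ \sup_{r,\lambda\ge1}\frac{\psi(\lambda^2r)}{\lambda^\alpha\psi(r)}<\infty\Big\}\in[0,2].
\]
It equals $\alpha$ for the $\alpha$-stable noise, where $\psi(r)=r^{\alpha/2}$.

\begin{theorem}\label{thm-A}
Fix $E$, $H$, $Z$ and $T>0$, and let $\Psi$ range over the Borel functions from $(0,T]$ to $R(H,E)$.
\begin{itemize}
\item[(i)] Condition \eqref{T} is sufficient for $Y$-integrability if and only if $E$ has type $2$ or some type $p>\alpha(Z)$.
\item[(ii)] Condition \eqref{T} is necessary for $Y$-integrability if and only if $E$ has cotype $2$ or $\alpha(Z)<2$.
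\item[(iii)] Integrability of $\Psi$ is determined by the function $\|\Psi(\cdot)\|_R$ if and only if $E$ is isomorphic to a Hilbert space or has some type $p>\alpha(Z)$. It is then equivalent to \eqref{T}.
\end{itemize}
\end{theorem}

For Gaussian and for stable noise, statements of this kind are classical, see \cite{Li,Ro,RS}. The point here is that $Z$ is arbitrary. We also find the optimal replacement of \eqref{BZcond} in every space of type $p$ which has no larger type (Theorem \ref{thm-type}). For analytic semigroups we remove the geometric assumptions altogether and give an exact test in the real interpolation spaces between $E$ and $D(A)$ (Theorem \ref{thm-an}).

The principal application in \cite{BZ} concerns the equation
\begin{equation}\label{heat}
dX(t)=-(-\Delta)^{\gamma/2}X(t)\,dt+dY(t),\qquad X(0)=0,
\end{equation}
where $\Delta$ is the Dirichlet Laplacian on a bounded smooth domain $\cO\subset\mathbb R^d$ and $H=L^2(\cO)$. We normalize the exponent as in Section 5 of that paper. By its Theorem 1.1, for $\alpha$-stable noise $X(t)\in C_0^\delta(\cO)$ when $\delta<\frac{\gamma}{\alpha\vee1}-\frac d2$. We settle this problem for all parameters and all subordinators. By $C^\delta_0(\cO)$ we mean the functions in $C^\delta(\overline\cO)$ vanishing on the boundary; for integer $\delta$, the class $C^\delta$ consists of the $\delta$ times continuously differentiable functions.

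\begin{theorem}\label{thm-B}
Let $\gamma>0$, $\delta\ge0$, $t>0$, and put
\[
\beta=\frac{\gamma}{2\delta+d},\qquad J_m=\big(2^{-2^{m+1}},2^{-2^m}\big],\qquad
\nu_m=\int_{J_m}\Big(\xi\log\frac1\xi\Big)^{\beta}\rho(d\xi),\quad m\ge0 .
\]
If $\beta>1$, the solution of \eqref{heat} satisfies $X(t)\in C_0^\delta(\cO)$ a.s. If $\beta\le1$, this is so if and only if $b=0$ and
\[
\begin{array}{lll}
\mathrm{(a)}&\sum_m\nu_m<\infty, &\text{when $\delta$ is not an integer, or $\beta<\frac12$;}\\[3pt]
\mathrm{(b)}&\sum_m\nu_m\log(2+1/\nu_m)<\infty, &\text{when $\delta$ is an integer and $\beta=\frac12$;}\\[3pt]
\mathrm{(c)}&\sum_m\nu_m^{1/(2\beta)}<\infty, &\text{when $\delta$ is an integer and $\frac12<\beta<1$;}\\[3pt]
\mathrm{(d)}&\sum_m(2^m\nu_m)^{1/2}<\infty, &\text{when $\delta$ is an integer and $\beta=1$.}
\end{array}
\]
In all remaining cases, a.s., there is no non-empty open subset of $\cO$ on which $X(t)$ is of class $C^\delta$.
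\end{theorem}

Terms with $\nu_m=0$ are read as $0$. The case $\delta=0$ is a necessary and sufficient condition for spatial continuity. For the heat equation it takes different forms in dimensions $2$, $3$, $4$ and $d\ge5$.

Section 2 contains the preliminaries. Throughout we condition on $Z$, a standard device which has been applied to this noise in \cite{Bo,Na}. Section 3 deals with spaces of type $p$, and Theorem \ref{thm-A} is proved in Section 4. Analytic semigroups are the subject of Section 5. Section 6 contains the proof of Theorem \ref{thm-B} and examples. For general integrands outside the range of Theorem \ref{thm-A}(iii) we have no closed-form characterization, only the conditional one of Lemma \ref{lem-cond}; see \cite{BM} for a description of bounded infinitely divisible processes by chaining.

\section{Preliminaries}

All Hilbert and Banach spaces carrying the noise or the integrals are real, separable and non-zero. The processes $W$ and $Z$ are defined on the two factors of a product probability space, and $\E_W$ denotes expectation with the path of $Z$ fixed. The letters $g_i$ stand for independent standard Gaussian variables, and $c,C$ for positive constants which may change from line to line.

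\subsection{Subordinators}
We write $Z$ also for the random measure $dZ$. The pairs $(s,\Delta Z(s))$ with $\Delta Z(s)>0$ form a Poisson process of intensity $ds\,\rho(d\xi)$. For Borel $f\ge0$ we have $\E\exp(-\int f\,dZ)=\exp(-\int\psi(f)\,ds)$, and therefore
\begin{equation}\label{scalar}
\int_0^Tf\,dZ<\infty\ \text{ a.s.}\iff\int_0^T\psi(f(s))\,ds<\infty .
\end{equation}
We shall use the fact, see \cite[Chapter III]{Be}, that
\begin{equation}\label{drift}
Z(s)/s\to b\quad\text{a.s. as }s\searrow0 .
\end{equation}
Recall also that a series of independent variables $\zeta_m\ge0$ converges a.s. if $\sum\E(1\wedge\zeta_m)<\infty$, and diverges a.s. otherwise.

Put $\psi_2(x)=\psi(x^2)$ and, for $0<p<2$,
\[
\psi_p(x)=\int_1^\infty\psi(\lambda^2x^2)\,\lambda^{-p-1}\,d\lambda .
\]
Let $p<2$. If $b>0$, then $\psi_p(x)=\infty$ for $x>0$. If $b=0$, Fubini's theorem gives
\begin{equation}\label{psip}
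\psi_p(x)\asymp\int_0^\infty(1\wedge x^2\xi)^{p/2}\,\rho(d\xi).
\end{equation}
Since $\psi(r)/r$ is non-increasing, $\psi_p$ is either finite everywhere or infinite on $(0,\infty)$.

\begin{lemma}\label{lem-index}
\textup{(i)} Let $0<p<2$. Then $\alpha(Z)<p$ if and only if $\psi_p(x)\le C\psi(x^2)$ for all $x\ge1$.

\textup{(ii)} If $\alpha(Z)<2$, there is $\eps>0$ such that $\psi(r)\le2\rho((\eps/r,\infty))$ for all $r\ge1$.

\textup{(iii)} If $\alpha(Z)=2$, there are $r_n$ with $\psi(r_n)\to\infty$ such that $r_nZ(u/\psi(r_n))\to u$ in probability for every $u>0$.
\end{lemma}

\begin{proof}
(i) If $\alpha(Z)<p$, the inequality follows from the definitions. Conversely, assume the inequality. Then $F(x)=x^{-p}\psi_p(x)=\int_x^\infty\psi(y^2)y^{-p-1}dy$ satisfies $-xF'(x)\ge F(x)/C$ for $x\ge1$. So $F(\lambda x)\le\lambda^{-1/C}F(x)$ for $\lambda,x\ge1$, and
\[
\psi(\lambda^2x^2)\le p\,\psi_p(\lambda x)\le p\lambda^{p-1/C}\psi_p(x)\le pC\lambda^{p-1/C}\psi(x^2).
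\]

(ii) Choose $\eps\in(0,1)$ with $\eps\psi(r/\eps)\le\psi(r)/4$ for all $r\ge1$. As $u\le2(1-e^{-u})$ on $[0,1]$,
\[
\psi(r)-\rho((\eps/r,\infty))\le r\Big(b+\int_{(0,\eps/r]}\xi\,\rho(d\xi)\Big)\le2\eps\psi(r/\eps)\le\tfrac12\psi(r).
\]

(iii) Let $n\ge2$. If $\psi(n^2r)\le(1-\frac1n)n^2\psi(r)$ held for all $r\ge n$, iteration would give $\alpha(Z)<2$. So the inequality fails at some $r_n'\ge n$. Put $r_n=nr_n'$. Since $\psi(r)/r$ is non-increasing, $\psi(\lambda r_n)/\psi(r_n)\to\lambda$ for every $\lambda>0$. Hence the Laplace transform of $r_nZ(u/\psi(r_n))$ tends to $e^{-\lambda u}$. Finally $\psi$ is unbounded, because $\alpha(Z)\neq0$.
\end{proof}

\subsection{Stochastic integrals and Ornstein--Uhlenbeck processes}
Let $L(u)=\inf\{s:Z(s)\ge u\}$. For a Borel function $\phi:(0,T]\to H$ which belongs a.s. to $L^2(Z;H)$, put
\[
\int_0^T\lb\phi,dY\rb=\int_0^{Z(T)}\lb\phi(L(u)),dW(u)\rb .
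\]
The right side is an It\^o integral in the filtration of $W$ enlarged by $\sigma(Z)$. For step functions it is the usual sum of increments of $Y$. For a fixed path of $Z$ it is an isonormal Gaussian process on $L^2(Z;H)$. As in \cite{vNW,R1}, vector integrals are defined by duality.

\begin{definition}
A Borel function $\Psi:(0,T]\to R(H,E)$ is \emph{$Y$-integrable} (in $E$) if there is an $E$-valued random variable $I=\int_0^T\Psi\,dY$ such that for every $x^*\in E^*$, a.s., $\Psi^*x^*\in L^2(Z;H)$ and
\begin{equation}\label{def}
\lb I,x^*\rb=\int_0^T\lb\Psi^*x^*,dY\rb .
\end{equation}
\end{definition}

Let $\mu$ be a finite measure on $(0,T]$. If there is a centred Gaussian vector $G$ in $E$ with $\E\lb G,x^*\rb^2=\int|\Psi^*x^*|_H^2\,d\mu$ for all $x^*$, we put $\|\Psi\|_\mu=(\E\|G\|^2)^{1/2}$. Otherwise $\|\Psi\|_\mu=\infty$. This is the norm of $\Psi$ in $R(L^2(\mu;H),E)$. We use the following standard properties, see \cite[Chapters 6, 7 and 9]{HNVW} and, for (G3), \cite[Section 11]{vN}. Here $(B_k)$ is a countable Borel partition of $(0,T]$.
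\begin{itemize}
\item[(G1)] $\|\Psi\|_\mu<\infty$ if and only if all $\|\Psi1_{B_k}\|_\mu$ are finite and the series of the corresponding independent Gaussian vectors converges a.s., equivalently in $L^2$. In particular $\|\Psi1_{B_k}\|_\mu\to0$ is necessary and $\sum_k\|\Psi1_{B_k}\|_\mu<\infty$ is sufficient.
\item[(G2)] If $E$ has type $p$, then $\|\Psi\|_\mu^p\le C\sum_k\|\Psi1_{B_k}\|_\mu^p$.
\item[(G3)] If $E$ has type $2$, then $\|\Psi\|_\mu^2\le C\int\|\Psi\|_R^2\,d\mu$. If $E$ has cotype $2$, then $\int\|\Psi\|_R^2\,d\mu\le C\|\Psi\|_\mu^2$.
\end{itemize}
We fix a unit vector $h_0\in H$. For finitely many disjoint sets $B_i$, vectors $x_i\in E$ and $f\in L^2(\mu)$, the definition gives
\begin{equation}\label{step}
\Big\|\sum_if1_{B_i}\,h_0\otimes x_i\Big\|_\mu^2=\E\Big\|\sum_ig_i\Big(\int_{B_i}f^2d\mu\Big)^{1/2}x_i\Big\|^2 .
\end{equation}

\begin{lemma}\label{lem-cond}
$\Psi$ is $Y$-integrable if and only if $\|\Psi\|_Z<\infty$ a.s. Given $Z$, the integral is then centred Gaussian, and $\E_W\|\int_0^T\Psi\,dY\|^2=\|\Psi\|_Z^2$.
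\end{lemma}

\begin{proof}
Let $D$ be a countable weak$^*$ dense subset of the unit ball of $E^*$. Suppose that $\Psi$ is integrable. For almost every path of $Z$, identity \eqref{def} holds a.s. in $W$ for all $x^*\in D$. Fix such a path and let $D\ni x_n^*\to x^*$ weak$^*$. The jointly Gaussian variables $\lb I,x_n^*\rb$ converge a.s., hence in $L^2$. So $\Psi^*x_n^*$ converges in $L^2(Z;H)$, necessarily to its pointwise weak limit $\Psi^*x^*$. Thus $I$ is Gaussian with the required covariance.

Conversely, for each path with $\|\Psi\|_Z<\infty$ the function $\Psi\circ L$ is integrable with respect to $W$, since the existence of a Gaussian measure with the right covariance characterizes such integrability \cite{vNW}. This gives $I$ satisfying \eqref{def}. It has a jointly measurable version, because the continuous injection $x\mapsto(\lb x,x^*\rb)_{x^*\in D}$ of $E$ into $\mathbb R^D$ has Borel range and Borel inverse.
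\end{proof}

By (G1), an integrable $\Psi$ is integrable over every subinterval. The law of the measure $Z$ on $(0,t)$ is invariant under $s\mapsto t-s$. Hence the Ornstein--Uhlenbeck variable $\int_0^t\Psi(t-s)\,dY(s)$ exists in $E$ if and only if $\Psi$ is $Y$-integrable on $(0,t]$.

\section{Space regularity in Banach spaces of type $p$}

We need the following consequence of the Maurey--Pisier theorem \cite{MaP}, see also \cite[Chapter 9]{LT}. If $1\le p<2$ and $E$ has no type larger than $p$, then for every $n$ there are unit vectors $x_1,\dots,x_n\in E$ with
\begin{equation}\label{lp}
\Big\|\sum_ic_ix_i\Big\|\ge\frac12\Big(\sum_i|c_i|^p\Big)^{1/p},\qquad c_1,\dots,c_n\in\mathbb R .
\end{equation}

\begin{theorem}\label{thm-type}
Let $p\in[1,2]$ and let $f:(0,T]\to[0,\infty)$ be Borel.
\begin{itemize}
\item[(i)] If $E$ has type $p$ and $\int_0^T\psi_p(f)\,ds<\infty$, then every $\Psi$ with $\|\Psi\|_R\le f$ is $Y$-integrable.
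\item[(ii)] If $E$ has no type larger than $p$ and $\int_0^T\psi_p(f)\,ds=\infty$, then some $\Psi$ with $\|\Psi\|_R=f$ is not $Y$-integrable.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) is in the spirit of the sufficient conditions of \cite{AG,R1}. It contains \cite[Theorem 4.1]{BZ}: under the first condition in \eqref{BZcond}, if $b=0$ or $p=2$, we have $\psi_{p\vee1}(x)\le C(1+x^p)$, and always $\|\Psi\|_R\le C\|\Psi\|_{L(U,E)}$. The assumption $b=0$ is implicit in the proof given in \cite{BZ}. By part (ii) it cannot be dropped when $p<2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-type}]
Let $p=2$. Then (i) follows from (G3), \eqref{scalar} and Lemma \ref{lem-cond}. For (ii) take $\Psi=f\,h_0\otimes x$ with $\|x\|=1$, so that $\|\Psi\|_Z^2=\int f^2dZ$. From now on $p<2$.

(i) We may assume that $f$ does not vanish a.e. Then $b=0$, so the measure $Z$ is purely atomic. By (G2),
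\[
\|\Psi\|_Z^p\le C\sum_{s\le T}\big(f(s)^2\Delta Z(s)\big)^{p/2}.
\]
This Poisson sum is a.s. finite by \eqref{psip}.

(ii) There are disjoint Borel sets $B_k$, on each of which $f$ is bounded, such that $\int_{B_k}\psi_p(f)\,ds\ge k$. Indeed, if $\psi_p$ is finite we take sets of the form $\{N_k<f\le N_{k+1}\}$. Otherwise we split a set $\{0<f\le N\}$ of positive measure into infinitely many sets of positive measure. Put
\[
B_{k,n,i}=B_k\cap\Big(\tfrac{(i-1)T}n,\tfrac{iT}n\Big],\qquad \Sigma_{k,n}=\sum_{i=1}^n\Big(\int_{B_{k,n,i}}f^2dZ\Big)^{p/2}.
\]
If $b>0$, then $\Sigma_{k,n}\to\infty$ as $n\to\infty$, because the numbers $\int_{B_{k,n,i}}f^2ds$ are $O(1/n)$ and have a fixed positive sum. If $b=0$, then, as any finite set of jumps is eventually separated by the partition,
\[
\liminf_n\Sigma_{k,n}\ge\Sigma_k:=\sum_{s\in B_k}\big(f(s)^2\Delta Z(s)\big)^{p/2},
\]
and $\E e^{-\Sigma_k}\le e^{-ck}$ by \eqref{psip}. In both cases, for every large $k$ there is $n=n_k$ with $\PP(\Sigma_{k,n}\ge1)\ge\frac12$.

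For such $k$ put $\Psi=f\,h_0\otimes x_i$ on $B_{k,n,i}$, with $x_1,\dots,x_n$ as in \eqref{lp}. Elsewhere put $\Psi=f\,h_0\otimes x$ with a fixed unit vector $x$. By \eqref{step} and Jensen's inequality, $\|\Psi1_{B_k}\|_Z\ge c\,\Sigma_{k,n_k}^{1/p}$. These variables do not tend to $0$ in probability, so by (G1) the function $\Psi$ is not integrable.
\end{proof}

\section{Limits to the integral test}

When $\alpha(Z)=2$, the noise reproduces arbitrary Gaussian sums on short time intervals.

\begin{lemma}\label{lem-block}
Let $\alpha(Z)=2$, let $x_1,\dots,x_N\in E\setminus\{0\}$ and $\eps>0$. In every interval one can find a step function $\Phi$ such that $\int\psi(\|\Phi\|_R^2)\,ds=\sum_i\|x_i\|^2$ and, with probability at least $1-\eps$,
\[
\Big|\,\|\Phi\|_Z-\Big(\E\Big\|\sum_ig_ix_i\Big\|^2\Big)^{1/2}\Big|\le\eps .
\]
\end{lemma}

\begin{proof}
Take $r_n$ from Lemma \ref{lem-index}(iii). For large $n$ the given interval contains disjoint intervals $B_i$ of lengths $\|x_i\|^2/\psi(r_n)$. Put $\Phi=r_n^{1/2}\sum_i1_{B_i}\,h_0\otimes x_i/\|x_i\|$. The first claim is clear. Since $r_nZ(B_i)\to\|x_i\|^2$ in probability, the second follows from \eqref{step} for large $n$.
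\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Write $\alpha=\alpha(Z)$. Recall that every space has type $1$, and that type $2$ and cotype $2$ can be tested with Gaussian sums \cite[Chapter 7]{HNVW}.

(i) If $E$ has type $2$, apply Theorem \ref{thm-type}(i). If $E$ has type $p\in(\alpha,2)$, do the same, noting that $\psi_p(x)\le C(1+\psi(x^2))$ by Lemma \ref{lem-index}(i).

Suppose next that $\alpha<2$ and $E$ has no type larger than $\alpha$. Then $\alpha\ge1$. By Lemma \ref{lem-index}(i) there are $y_k\ge1$ with $\psi_\alpha(y_k)\ge2^k\psi(y_k^2)$, $k\ge1$. Let $f=y_k$ on disjoint intervals of lengths $T2^{-k}\psi(1)/\psi(y_k^2)$, and $f=0$ elsewhere. Then $\int\psi(f^2)\,ds<\infty$ and $\int\psi_\alpha(f)\,ds=\infty$. Theorem \ref{thm-type}(ii) gives a non-integrable function satisfying \eqref{T}.

Suppose finally that $\alpha=2$ and $E$ does not have type $2$. For each $k$ choose finitely many vectors with $\sum\|x_i\|^2\le2^{-k}$ and $\E\|\sum g_ix_i\|^2=1$. Lemma \ref{lem-block} with $\eps=2^{-k}$ gives functions $\Phi_k$, which we place on disjoint intervals. Then $\Psi=\sum_k\Phi_k$ satisfies \eqref{T}, but $\|\Phi_k\|_Z\to1$ a.s. By (G1), $\Psi$ is not integrable.

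(ii) If $E$ has cotype $2$, necessity follows from (G3) and \eqref{scalar}. Let $\alpha<2$, let $\Psi$ be integrable, and take $\eps$ from Lemma \ref{lem-index}(ii). Applying (G1) to the atoms of $Z$, we see that a.s. only finitely many $s\le T$ satisfy $\|\Psi(s)\|_R^2\,\Delta Z(s)>\eps$. Their number has a Poisson law, so its mean
\[
\int_0^T\rho\big((\eps\|\Psi(s)\|_R^{-2},\infty)\big)\,ds
\]
is finite. Now Lemma \ref{lem-index}(ii) yields \eqref{T}.

If $\alpha=2$ and $E$ does not have cotype $2$, we construct $\Psi=\sum_k\Phi_k$ as above, from vectors with $\sum\|x_i\|^2=1$ and $\E\|\sum g_ix_i\|^2\le4^{-k}$. Then \eqref{T} fails. By the Borel--Cantelli lemma $\sum_k\|\Phi_k\|_Z<\infty$ a.s., so $\Psi$ is integrable.

(iii) For a unit vector $x$, the function $\|\Psi\|_R\,h_0\otimes x$ has the same norm as $\Psi$, and by \eqref{scalar} it is integrable exactly when \eqref{T} holds. So the norm determines integrability if and only if \eqref{T} is both necessary and sufficient. It remains to combine (i) and (ii) with Kwapie\'n's theorem that a space with type $2$ and cotype $2$ is isomorphic to a Hilbert space \cite[Chapter 7]{HNVW}.
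\end{proof}

\section{Space regularity for analytic semigroups}

In this section $E$ is arbitrary, $A$ generates an analytic $C_0$ semigroup $S$ on $E$, and $\Psi:(0,\infty)\to R(H,E)$ satisfies
\begin{equation}\label{orbit}
\Psi(r+s)=S(r)\Psi(s),\qquad r,s>0 .
\end{equation}
The typical example is $\Psi(s)=S(s)$, regarded as an operator from $H$ to $E$. For $\vartheta\in(0,1)$ and $q\in[1,\infty)$ let $E_{\vartheta,q}=(E,D(A))_{\vartheta,q}$. Let $E_{\vartheta,\infty}$ be the closure of $D(A)$ in $(E,D(A))_{\vartheta,\infty}$. The use of these spaces for optimal regularity goes back to Da Prato and Grisvard \cite{DG}; for L\'evy noise and spaces of martingale type $p$ see \cite{BH}. Put
\[
Q_j=2^{j(\vartheta-1)}\big\|A\Psi(2^{-j})\,Y(2^{-j})\big\|_E ,
\]
where $\Phi Y(s)=\int_0^s\Phi\,dY$ for $\Phi\in R(H,E)$. The law of $\Phi Y(s)$ is that of a Gaussian vector with covariance $\Phi\Phi^*$ multiplied by an independent factor $Z(s)^{1/2}$.

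\begin{theorem}\label{thm-an}
For every $t>0$, the integral $\int_0^t\Psi(t-s)\,dY(s)$ exists in $E_{\vartheta,q}$ if and only if
\begin{equation}\label{Q}
\sum_{j\ge1}\E(1\wedge Q_j^q)<\infty\quad(q<\infty),\qquad
\sum_{j\ge1}\PP(Q_j>\eps)<\infty\ \text{ for all }\eps>0\quad(q=\infty).
\end{equation}
\end{theorem}

\begin{remark}
Let $a_j=2^{j(\vartheta-1)}\|A\Psi(2^{-j})\|_R$. For $q<\infty$, the equivalence of Gaussian moments and the Paley--Zygmund inequality allow one to replace $Q_j$ by $a_jZ(2^{-j})^{1/2}$. For $q=2$ the test therefore reads $\sum_j2^{-j}\psi(a_j^2)<\infty$.
\end{remark}

The proof rests on a familiar summation by parts.

\begin{lemma}\label{lem-mult}
Let $\Phi$ be $Y$-integrable on $J=(u,u']$, let $M\in C^1([u,u'];L(E))$ and $K=\|M(u)\|+\int_J\|M'\|\,dr$. Then $M\Phi$ is $Y$-integrable on $J$, $\|M\Phi1_J\|_Z\le K\|\Phi1_J\|_Z$, and
\[
\PP\Big(\Big\|\int_JM\Phi\,dY\Big\|>K\lambda\Big)\le2\,\PP\Big(\Big\|\int_J\Phi\,dY\Big\|>\lambda\Big),\qquad\lambda>0 .
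\]
\end{lemma}

\begin{proof}
Fix the path of $Z$ and put $\Gamma(r)=\int_{(r,u']}\Phi\,dY$. By (G1), $\Gamma$ is c\`adl\`ag in mean square. Hence $M(u)\Gamma(u)+\int_JM'(r)\Gamma(r)\,dr$ exists as a mean square Riemann integral. Testing with functionals shows that it equals $\int_JM\Phi\,dY$. As $\E_W\|\Gamma(r)\|^2\le\E_W\|\Gamma(u)\|^2$, the norm estimate follows. The Riemann sums are bounded by $(K+o(1))\max_i\|\Gamma(r_i)\|$, and $\Gamma$ has independent symmetric increments. L\'evy's maximal inequality gives the tail estimate, which we then average over $Z$.
\end{proof}

Since $\|AS(r)\|\le C/r$ on bounded intervals, the constants $K$ of the multipliers
\begin{equation}\label{mult}
S(s-\tfrac h2)\ \text{ and }\ S(3h-s)\ \text{ on }(h,2h],\qquad S(s+\tfrac h2)\ \text{ on }(0,h],
\end{equation}
are bounded uniformly in $h\in(0,1]$.

\begin{proof}[Proof of Theorem \ref{thm-an}]
By \eqref{orbit} and Lemma \ref{lem-mult}, applied in $D(A)$, the function $\Psi$ is integrable in $D(A)$ over bounded intervals away from $0$. So we have to decide when it is integrable in $E_{\vartheta,q}$ over $(0,1]$. By (G1), this is so if and only if the series of independent vectors
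\[
X_n=\int_{(2^{-n},2^{1-n}]}\Psi\,dY,\qquad n\ge1,
\]
converges a.s. in $E_{\vartheta,q}$.

Write $h=2^{-j}$ and $D_j=h^{1-\vartheta}AS(h)$. By \cite[Section 2.2]{Lu}, an equivalent norm on $E_{\vartheta,q}$ is the sum of $\|x\|$ and the norm of $r^{1-\vartheta}\|AS(r)x\|$ in $L^q((0,1),dr/r)$. The function $\|AS(r)x\|$ is non-increasing up to a constant, and $\|x\|\le\|S(1)x\|+\int_0^1\|AS(r)x\|\,dr$. Hence
\begin{equation}\label{norm}
\|x\|_{\vartheta,q}\asymp\|S(1)x\|+\big\|(\|D_jx\|)_{j\ge1}\big\|_{\ell^q}.
\end{equation}

For non-negative variables write $\xi_j\preceq\eta_j$ if $\PP(\xi_j>C\lambda)\le C\,\PP(\eta_j>\lambda)$ for all $j$ and $\lambda>0$. Property \eqref{Q} then passes from $(\eta_j)$ to $(\xi_j)$. It implies that the sequence belongs a.s. to $\ell^q$, or to $c_0$ if $q=\infty$, and for independent variables the converse holds. Note that $Y(2h)$ is a sum of two copies of $Y(h)$, so that $\|\Phi Y(2h)\|\preceq\|\Phi Y(h)\|$ uniformly in $\Phi$.

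\emph{Sufficiency.} Put
\[
U_j=h^{1-\vartheta}\|AX_j\|,\qquad V_j=\sup_{N>j}\Big\|D_j\sum_{n=j+1}^NX_n\Big\| .
\]
We have $A\Psi(s)=S(s-\frac h2)A\Psi(\frac h2)$ on $(h,2h]$, and $D_j\Psi(s)=h^{1-\vartheta}S(s+\frac h2)A\Psi(\frac h2)$ on $(0,h]$. Lemma \ref{lem-mult} gives $U_j\preceq Q_{j+1}$ and, together with L\'evy's inequality, $V_j\preceq Q_{j+1}$. Moreover,
\[
\sup_N\Big\|D_j\sum_{n\le N}X_n\Big\|\le V_j+C\sum_{n\le j}2^{-(j-n)(1-\vartheta)}U_n .
\]
Under \eqref{Q} the right side belongs a.s. to $\ell^q$, respectively $c_0$. By Lemma \ref{lem-mult}, the functions $D_j\Psi$ and $S(1)\Psi$ are integrable in $E$ over $(0,1]$. So each of the series $\sum_nD_jX_n$ and $\sum_nS(1)X_n$ converges a.s. in $E$. By \eqref{norm} and dominated convergence, $\sum_nX_n$ converges a.s. in $E_{\vartheta,q}$.

\emph{Necessity.} Suppose that $I=\sum_nX_n$ converges a.s. in $E_{\vartheta,q}$. If $q=\infty$, then $\|D_jX_j\|\le C\|X_j\|_{\vartheta,\infty}\to0$ a.s. If $q<\infty$, Jensen's inequality and the integrability of Gaussian vectors give
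\[
\E_W\sum_j\|D_jX_j\|^q\le\E_W\sum_j\|D_jI\|^q<\infty\quad\text{a.s.}
\]
In both cases the independent variables $\|D_jX_j\|$ satisfy \eqref{Q}. On $(h,2h]$ we have $S(3h-s)D_j\Psi(s)=h^{1-\vartheta}A\Psi(4h)$. So Lemma \ref{lem-mult} gives $Q_{j-2}\preceq\|D_jX_j\|$, and \eqref{Q} follows.
\end{proof}

The same lemma shows that for analytic semigroups the type assumption in \cite[Theorem 4.4]{BZ} is superfluous.

\begin{corollary}
Let $p\in(0,2]$ and $\int_0^1\xi^{p/2}\rho(d\xi)<\infty$, with $b=0$ if $p<2$. If $\Psi$ satisfies \eqref{orbit} and $\|\Psi(s)\|_R\le Cs^{-\theta}$ on $(0,1]$, where $\theta p<1$, then $\Psi$ is $Y$-integrable in $E$.
\end{corollary}

\begin{proof}
For $p<2$ the process $Z(s)^{p/2}$ is dominated by the subordinator $\sum_{r\le s}\Delta Z(r)^{p/2}$. So in all cases $Z(s)=O(s^{2/p})$ a.s. as $s\searrow0$, by \eqref{drift}. The first multiplier in \eqref{mult} gives $\|\Psi1_{(h,2h]}\|_Z\le Ch^{-\theta}Z(2h)^{1/2}$. This is summable over $h=2^{-j}$.
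\end{proof}

\section{OU processes with fractional Laplacian}

Let $(e_n)$ be an orthonormal basis of Dirichlet eigenfunctions, $-\Delta e_n=\omega_n^2e_n$ with $\omega_n>0$. The solution of \eqref{heat} is the random distribution $X(t)=\sum_ne_n\int_0^te^{-(t-s)\omega_n^\gamma}\lb e_n,dY(s)\rb$; the series converges in a Sobolev space of negative order. Given $Z$, its coefficients are independent and Gaussian. After time reversal, $X(t)$ has the law of
\begin{equation}\label{G}
G=\sum_nv(\omega_n)^{1/2}g_ne_n ,
\end{equation}
where $(g_n)$ is independent of $Z$ and
\begin{equation}\label{v}
v(\omega)=\int_{(0,t]}e^{-2s\omega^\gamma}dZ(s).
\end{equation}
We first treat \eqref{G} for a deterministic non-increasing $v$, and then decide when \eqref{v} satisfies the resulting condition. We write $\delta=k+\eta$, with $k$ an integer and $0\le\eta<1$, and put $\sigma=2\delta+d$ and $a=1/\beta=\sigma/\gamma$.

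\subsection{Analytic preliminaries}
Let $\Pi_\Lambda$ be the orthogonal projection onto the span of the $e_n$ with $\omega_n\le\Lambda$.

\begin{lemma}\label{lem-spec}
\textup{(i)} For every multi-index $\kappa$ and $\Lambda\ge1$ we have $\|\partial^\kappa\Pi_\Lambda f\|_\infty\le C\Lambda^{|\kappa|+d/2}\|f\|_{L^2}$. Equivalently, $\sum_{\omega_n\le\Lambda}|\partial^\kappa e_n(x)|^2\le C\Lambda^{2|\kappa|+d}$ on $\overline\cO$.

\textup{(ii)} Let $B$ be a ball with $\overline B\subset\cO$. There are $K,\Lambda_0,c>0$ with the following property. Let $\Lambda\ge\Lambda_0$, let $x,y_1,y_2,y_3\in B$ satisfy $|x-y_l|\ge K/\Lambda$, let $|c_l|\le1$, and put $\ell(f)=\partial_1^kf(x)+\sum_lc_l\partial_1^kf(y_l)$. Then
\[
\sum_{\omega_n\le\Lambda}\ell(e_n)^2\ge c\Lambda^{2k+d}.
\]
\end{lemma}

\begin{proof}
(i) Let $2N>|\kappa|+d/2$ and $u=\Pi_\Lambda f$. By elliptic regularity, $\|u\|_{H^{2N}}\le C\Lambda^{2N}\|u\|_{L^2}$. Insert this in the Gagliardo--Nirenberg inequality $\|\partial^\kappa u\|_\infty\le C\|u\|_{H^{2N}}^\theta\|u\|_{L^2}^{1-\theta}$, where $2N\theta=|\kappa|+d/2$.

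(ii) Take a smooth $\chi$ with compact support in the open unit ball and $\partial_1^k\chi(0)=1$. Put $r=K/\Lambda$ and $f=r^k\chi((\cdot-x)/r)$. Once $K$ is chosen, we take $\Lambda_0\ge1$ so large that $f$ is supported in $\cO$. Then $\ell(f)=1$ and $\|\Delta^Nf\|_{L^2}=C_Nr^{k+d/2-2N}$ for all $N\ge0$. Fix $N$ with $2N>k+d/2$. Applying (i) to the dyadic spectral blocks above $\Lambda$, we get
\[
|\ell(f-\Pi_\Lambda f)|\le C\sum_{i\ge0}(2^i\Lambda)^{k+d/2-2N}\|\Delta^Nf\|_{L^2}\le CK^{k+d/2-2N}.
\]
Choose $K$ so that the right side is at most $\frac12$. Then
\[
\tfrac12\le\ell(\Pi_\Lambda f)\le\|f\|_{L^2}\Big(\sum_{\omega_n\le\Lambda}\ell(e_n)^2\Big)^{1/2},
\]
and $\|f\|_{L^2}=C_0(K/\Lambda)^{k+d/2}$.
\end{proof}

\subsection{Gaussian series with monotone coefficients}
The next proposition is a version for the Dirichlet problem of classical results on random Fourier series, see \cite{MP}; for continuity on closed manifolds see Imekraz \cite{Im}. We use Dudley's entropy bound, Gaussian concentration, Sudakov's minoration and the Sudakov--Fernique comparison, all of which can be found in \cite{LT}.

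\begin{proposition}\label{prop-G}
Let $v:(0,\infty)\to[0,\infty)$ be bounded and non-increasing, let $G$ be given by \eqref{G}, and put
\[
w_j=j2^{j\sigma}v(2^j),\qquad \overline w_m=\sum_{2^m\le j<2^{m+1}}w_j .
\]
Consider the condition
\begin{equation}\label{w}
\sup_jw_j<\infty\quad\text{if }\eta>0,\qquad\sum_m\overline w_m^{1/2}<\infty\quad\text{if }\eta=0 .
\end{equation}
If it holds, then $G\in C_0^\delta(\cO)$ a.s. If it fails, then a.s. $G$ is not of class $C^\delta$ on any ball.
\end{proposition}

\begin{proof}
\emph{Upper bounds.} Let $F$ be a smooth centred Gaussian field on $\overline\cO$ with $\E F(x)^2\le s^2$ and $\E|\nabla F(x)|^2\le s^2\Lambda^2$, where $\Lambda\ge2$. Dudley's bound and concentration give
\begin{equation}\label{dud}
\E\|F\|_\infty\le Cs\sqrt{\log\Lambda},\qquad\PP\big(\|F\|_\infty>Cs\sqrt{\log\Lambda}\big)\le1/\Lambda .
\end{equation}
Let $G_j$ be the part of \eqref{G} with $2^j<\omega_n\le2^{j+1}$. By Lemma \ref{lem-spec}(i), $\E|\partial^\kappa G_j(x)|^2\le Cv(2^j)2^{j(2|\kappa|+d)}$. Assume \eqref{w}.

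Let $\eta>0$. By \eqref{dud} and the Borel--Cantelli lemma, a.s. $\|G_j\|_{C^l}\le C2^{j(l-\delta)}$ for $l=k,k+1$ and all large $j$. So $\sum G_j$ converges in $C^k$. The increments of the derivatives of order $k$ of its sum are bounded by a multiple of
\[
\sum_j2^{-j\eta}\min(1,2^j|x-y|)\le C|x-y|^\eta .
\]

Let $\eta=0$. Apply \eqref{dud} to the derivatives of order at most $k$ of $F_m=\sum_{2^m\le j<2^{m+1}}G_j$, with $s^2=C2^{-m}\overline w_m$ and $\Lambda=2^{2^{m+1}}$. We get $\E\|F_m\|_{C^k}\le C\overline w_m^{1/2}$, so $\sum F_m$ converges a.s. in $C^k$. In both cases the sum vanishes on the boundary.

\emph{Reduction for the lower bounds.} Suppose that with positive probability $G$ is of class $C^\delta$ on some ball. For a ball $B$ let $|u|_B\in[0,\infty]$ be the $\eta$-H\"older seminorm of $\partial_1^ku$ on $B$ if $\eta>0$, and its $L^\infty(B)$ norm if $\eta=0$. Considering countably many balls, we find a fixed $B$ with $\overline B\subset\cO$ and $\PP(|G|_B<\infty)>0$. By Kolmogorov's zero--one law this probability is $1$.

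Choose $M$ with $\PP(|G|_B>M)\le\frac14$, and let $G^N$ be the part of \eqref{G} with $\omega_n\le N$. As $2G^N-G$ has the law of $G$, we have $\PP(|G^N|_B>M)\le\frac12$. The mean of a Gaussian seminorm is at most a universal multiple of its median, so $\sup_N\E|G^N|_B<\infty$. It is therefore enough to prove, for $v$ with bounded support, that
\begin{equation}\label{low}
\E|G|_B\ge c\sup_{j\ge j_0}w_j^{1/2}\quad(\eta>0),\qquad\E|G|_B\ge c\sum_{m\ge m_0}\overline w_m^{1/2}\quad(\eta=0),
\end{equation}
with $c,j_0,m_0$ independent of $v$. Put $F=\partial_1^kG$.

\emph{The case $\eta>0$.} For large $j$, place points $x_1,\dots,x_{2n}$, where $n\ge c2^j$, on a diameter of $B$ with spacing $K2^{-j}$. Put $\xi_i=F(x_{2i})-F(x_{2i-1})$. By Lemma \ref{lem-spec}(ii) and the monotonicity of $v$, we have $\E(\xi_i-\xi_{i'})^2\ge cv(2^j)2^{j(2k+d)}$ for $i\ne i'$. Sudakov's minoration gives
\[
(K2^{-j})^\eta\,\E|G|_B\ge\E\max_i\xi_i\ge c\big(jv(2^j)2^{j(2k+d)}\big)^{1/2},
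\]
which is \eqref{low}.

\emph{The case $\eta=0$.} Put $s_m^2=\sum_{2^m\le j<2^{m+1}}2^{j\sigma}v(2^j)$. We have
\[
v(\omega)\ge\sum_{j\ge2^m}\big(v(2^j)-v(2^{j+1})\big)1_{\{\omega\le2^j\}} .
\]
Hence, if $m$ is large and $x,y\in B$ satisfy $|x-y|\ge K2^{-2^m}$, Lemma \ref{lem-spec}(ii) and summation by parts give
\begin{equation}\label{metric}
\E(F(x)-F(y))^2\ge c\sum_{j\ge2^m}\big(v(2^j)-v(2^{j+1})\big)2^{j\sigma}\ge c(1-2^{-\sigma})\sum_{l\ge m}s_l^2 .
\end{equation}
Put $l_m=2K2^{-2^m}$ and $n_m=2^{2^{m-1}-1}$, so that $n_ml_m=l_{m-1}/2$. For a sequence $i=(i_{m_0},\dots,i_{m_1})$ of integers $0\le i_m<n_m$, let $x(i)$ be the point on a fixed radius of $B$ at distance $\sum_mi_ml_m$ from the centre. These points lie in $B$ if $m_0$ is large, whatever $m_1$. If $i$ and $i'$ first differ at the place $m$, then
\[
|x(i)-x(i')|\ge l_m-\sum_{m'>m}(n_{m'}-1)l_{m'}\ge l_m/2=K2^{-2^m}.
\]
Consider the process $\Gamma(i)=\sum_ms_m\,g_{(i_{m_0},\dots,i_m)}$. By \eqref{metric},
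\[
\E(\Gamma(i)-\Gamma(i'))^2\le C\,\E\big(F(x(i))-F(x(i'))\big)^2 .
\]
Choosing $i_{m_0},i_{m_0+1},\dots$ in turn so as to maximize the next term, we get $\E\max_i\Gamma(i)\ge c\sum_ms_m\sqrt{\log n_m}$. The Sudakov--Fernique inequality now yields
\[
\E|G|_B\ge c\sum_{m=m_0}^{m_1}2^{m/2}s_m\ge c\sum_{m=m_0}^{m_1}\overline w_m^{1/2}.
\]
As $m_1$ is arbitrary, \eqref{low} follows.
\end{proof}

By Fubini's theorem it remains to show that, for $v$ given by \eqref{v}, condition \eqref{w} holds a.s. under the conditions of Theorem \ref{thm-B}, and fails a.s. otherwise.

\subsection{Proof of Theorem \ref{thm-B} for non-integer $\delta$}
Let $\varphi(s)=s^a/\log(1/s)$, an increasing bijection of $(0,1)$ onto $(0,\infty)$. We claim that
\begin{equation}\label{growth}
\sup_jw_j<\infty\iff\limsup_{s\searrow0}Z(s)/\varphi(s)<\infty .
\end{equation}
For large $j$ and $s=2^{-j\gamma}$ we have $v(2^j)\ge e^{-2}Z(s)$, hence $w_j\ge cZ(s)/\varphi(s)$. As $Z$ is monotone, this proves one implication. Conversely, suppose that $Z\le C\varphi$ near $0$. Put $u=\omega^\gamma$ and split the integral below at $s=u^{-1/2}$. For large $u$,
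\[
v(\omega)=\int_0^\infty2ue^{-2su}Z(s\wedge t)\,ds\le\frac{Cu^{-a}}{\log u}+Z(t)e^{-2\sqrt u},
\]
so $(w_j)$ is bounded. This proves \eqref{growth}.

By \eqref{drift}, the right side of \eqref{growth} holds a.s. if $\beta>1$, and fails a.s. if $\beta\le1$ and $b>0$. Let $\beta\le1$ and $b=0$. What remains is Fristedt's integral test \cite{Fr}, whose short proof we recall. The inverse $\tau$ of $\varphi$ is bounded and satisfies $\tau(\xi)\asymp(\xi\log\frac1\xi)^\beta$ near $0$. So (a) means that $\int\tau\,d\rho<\infty$. Moreover $\tau(\xi)/\xi$ is non-increasing, so $\tau$ is countably subadditive.

If $\int\tau\,d\rho<\infty$, then $\tau(Z(s))$ is dominated by the driftless subordinator $\sum_{r\le s}\tau(\Delta Z(r))$, which is $o(s)$ by \eqref{drift}. Hence $Z\le\varphi$ near $0$. If $\int\tau\,d\rho=\infty$, then for all $C\ge1$ and $\eps\in(0,1)$ the set $\{(s,\xi):s<\eps,\ \xi>C\varphi(s)\}$ has intensity $\int(\eps\wedge\tau(\xi/C))\,\rho(d\xi)=\infty$. It therefore contains a jump of $Z$ a.s., and the upper limit in \eqref{growth} is a.s. infinite. \qed

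\subsection{Proof of Theorem \ref{thm-B} for integer $\delta$}
If $\beta>1$, apply the previous case with a slightly larger $\delta$. So let $\beta\le1$, that is $a\ge1$.

\smallskip
\emph{Step 1: reduction to independent terms.} Put $\zeta_m=2^m\int_{J_m}s^{-a}dZ(s)$. We show that
\begin{equation}\label{zeta}
\sum_m\overline w_m^{1/2}<\infty\iff\sum_m\zeta_m^{1/2}<\infty .
\end{equation}
We have $\overline w_m=\int_{(0,t]}k_m\,dZ$, where $k_m(s)=\sum_{2^m\le j<2^{m+1}}j2^{j\gamma a}\exp(-2s2^{j\gamma})$. The sum $\sum_j(s2^{j\gamma})^a\exp(-s2^{j\gamma})$ is bounded in $s>0$, and so
\[
k_m(s)\le C2^ms^{-a}\exp\big(-s2^{\gamma2^m}\big).
\]
If $s\in J_l$ and $m-l$ exceeds a constant depending on $\gamma$, then $s2^{\gamma2^m}\ge2^{\gamma2^{m-1}}$, and the exponential is at most $C4^{-m}$. Consequently $k_m(s)\le C2^{-|m-l|}2^ls^{-a}$ on $J_l$ for all $m$ and $l$. Similarly $k_m(s)\le C2^{-m}$ for $s>\frac12$. Thus
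\[
\overline w_m^{1/2}\le C\sum_l2^{-|m-l|/2}\zeta_l^{1/2}+C2^{-m/2}Z(t)^{1/2},
\]
which gives one implication.

For the other, let $s\in J_l$ with $l$ large. The index $j=\lfloor\gamma^{-1}\log_2(1/s)\rfloor$ is comparable to $2^l$, and the corresponding term $j2^{j\gamma a}\exp(-2s2^{j\gamma})$ is at least $c2^ls^{-a}$. Hence $\zeta_l\le C\sum_{|m-l|\le C}\overline w_m$, and \eqref{zeta} is proved.

The variables $\zeta_m$ are independent, so the event in \eqref{zeta} has probability $0$ or $1$. If $b>0$, then $\zeta_m\to\infty$. From now on $b=0$, and therefore
\[
\zeta_m=2^m\sum_{(s,\xi):\ s\in J_m}\xi s^{-a},
\]
the sum being taken over the Poisson process of jumps in $(0,\infty)^2$.

\smallskip
\emph{Step 2: the case $\beta<1$.} Suppose first that $\int_0^1\xi^\beta\rho(d\xi)=\infty$. Then $\sum\nu_m=\infty$, so (a), (b) and (c) fail. Also, a.s. there are infinitely many jumps with $s\le\frac12$ and $\xi>s^a$, and only finitely many of them have $s$ in a given $J_m$. So $\zeta_m\ge1$ infinitely often, as required.

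Assume now that $\int_0^1\xi^\beta\rho(d\xi)<\infty$. We regroup the jumps by size instead of time, and put
\[
\zeta_m^*=2^m\sum_{(s,\xi):\ \xi\in J_m}\xi s^{-a}.
\]
We claim that $\sum\zeta_m^{1/2}$ and $\sum(\zeta_m^*)^{1/2}$ a.s. converge or diverge together. Consider the regions
\[
\mathcal D=\big\{(s,\xi)\in(0,\tfrac12]^2:\ \xi^\beta\le s\le\xi^{\beta/2}\big\},\qquad
\mathcal D'=\big\{(s,\xi):\ \xi\le\tfrac12,\ s>\xi^{\beta/2}\big\}.
\]
The points outside $\mathcal D\cup\mathcal D'$ which enter one of the two series lie in the sets
\[
\{s\le\tfrac12<\xi\},\qquad\{\xi\le\tfrac12,\ s<\xi^\beta\},\qquad\{\xi\le\tfrac12,\ \tfrac12<s\le\xi^{\beta/2}\}.
\]
These have finite intensity, so such points are finite in number. Next,
\[
\E\sum_{(s,\xi)\in\mathcal D'}\xi s^{-a}\log^2\tfrac1\xi=\frac1{a-1}\int_{(0,1/2]}\xi^{(1+\beta)/2}\log^2\tfrac1\xi\,\rho(d\xi)<\infty .
\]
A point of $\mathcal D'$ with $s\in J_m$ or $\xi\in J_m$ satisfies $2^m\le\log_2(1/\xi)$. By the inequality $\sum_m(2^mx_m)^{1/2}\le(2\sum_m4^mx_m)^{1/2}$, the points of $\mathcal D'$ therefore make a finite contribution to both series. Finally, if $(s,\xi)\in\mathcal D$ with $s\in J_m$ and $\xi\in J_l$, then $|m-l|\le C$. So the contributions of $\mathcal D$ to the two series are comparable. Since the square root is subadditive, the claim follows.

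The variables $\zeta_m^*$ are independent, and they are exactly $\beta$-stable, as in the LePage representation:
\[
\E e^{-r\zeta_m^*}=\exp\Big(-\int_{J_m}\int_0^\infty\big(1-e^{-r2^m\xi s^{-a}}\big)ds\,\rho(d\xi)\Big)=e^{-c_mr^\beta},
\]
where $c_m=\Gamma(1-\beta)\int_{J_m}(2^m\xi)^\beta\rho(d\xi)\asymp\nu_m$. Hence $\PP(\zeta_m^*>x^2)\asymp1\wedge\nu_mx^{-2\beta}$, and
\[
\E\big(1\wedge(\zeta_m^*)^{1/2}\big)\asymp\int_0^1\big(1\wedge\nu_mx^{-2\beta}\big)\,dx .
\]
For $\nu_m\ge1$ the integral equals $1$. For $\nu_m\le1$ it is comparable to $\nu_m$, to $\nu_m\log(2+1/\nu_m)$, or to $\nu_m^{1/(2\beta)}$, according as $\beta<\frac12$, $\beta=\frac12$ or $\beta>\frac12$. This gives (a), (b) and (c).

\smallskip
\emph{Step 3: the case $\beta=1$.} Put $r_m=2^{-2^m}$ and $M_m=\int_{(0,r_m]}\xi\,\rho(d\xi)$. Since $M_m\asymp\sum_{l\ge m}2^{-l}\nu_l$, condition (d) is equivalent to
\begin{equation}\label{dini}
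\sum_m2^mM_m^{1/2}<\infty .
\end{equation}
There are only finitely many jumps with $s\le\frac12$ and $\xi>s$. The contribution of the other jumps to $\zeta_m$ has mean at most $2^mM_m\int_{J_m}ds/s\le4^mM_m$. By Jensen's inequality, \eqref{dini} implies $\sum\zeta_m^{1/2}<\infty$ a.s.

Conversely, suppose that $\sum\zeta_m^{1/2}<\infty$ a.s. Let $\zeta_m'$ be the contribution to $\zeta_m$ of the jumps with $\xi\le r_{m+2}$. Its mean is $u_m=4^mM_{m+2}\log2$. Each of its terms is at most $\eps_m=2^mr_{m+1}$, so its variance is at most $\eps_mu_m$. If $u_m\ge8\eps_m$, Chebyshev's inequality gives $\PP(\zeta_m'\ge u_m/2)\ge\frac12$. Thus, for every $m$,
\[
1\wedge u_m^{1/2}\le C\,\E\big(1\wedge\zeta_m^{1/2}\big)+(8\eps_m)^{1/2}.
\]
The right side is summable, and \eqref{dini} follows. This completes the proof of Theorem \ref{thm-B}. \qed

\subsection{Examples and comparison with earlier results}

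\begin{corollary}
Let $\psi(r)=r^{\alpha/2}$ with $\alpha\in(0,2]$, and let $t>0$. Then $X(t)\in C_0^\delta(\cO)$ a.s. if and only if $\delta<\frac\gamma\alpha-\frac d2$.
\end{corollary}

\begin{proof}
The inequality means that $\alpha<2\beta$. If $\alpha=2$, then $b>0$. If $\alpha<2$, then $\rho(d\xi)=c\,\xi^{-1-\alpha/2}d\xi$. So $\nu_m$ decays faster than geometrically when $\alpha<2\beta$, and tends to infinity otherwise.
\end{proof}

The sufficiency of this range is stated in \cite[Corollary 5.2]{BZ}, with an argument covering $\alpha\ge1$. For the heat equation, Riedle \cite{R2} showed that $X(t)\in L^2(\cO)$ if and only if $\alpha d<4$. The L\'evy space-time white noise, for which spatial continuity is studied in \cite{CDH}, is a different noise: its jumps are point masses in space.

\begin{example}
Let $\gamma=2$ and $\delta=0$, so that $\beta=2/d$. For $d=1$ the function $X(t)$ is always continuous. For $d\ge2$ it is continuous if and only if $b=0$ and the following series converges:
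\[
\begin{array}{c|c|c|c}
d=2&d=3&d=4&d\ge5\\ \hline
\rule{0pt}{14pt}\sum(2^m\nu_m)^{1/2}&\sum\nu_m^{3/4}&\sum\nu_m\log(2+1/\nu_m)&\sum\nu_m
\end{array}
\]
For instance, let $d\ge3$, $b=0$ and, near $0$,
\[
\rho(d\xi)=\big(\xi\log\tfrac1\xi\big)^{-1-2/d}\big(\log\log\tfrac1\xi\big)^{-\kappa}d\xi .
\]
Then $\nu_m\asymp m^{-\kappa}$ for large $m$. So $X(t)$ is continuous exactly when $\kappa>\frac43$ if $d=3$, and exactly when $\kappa>1$ if $d\ge4$. The moment conditions in \eqref{BZcond} do not depend on $\kappa$, and so cannot separate these cases.
\end{example}

\end{document}
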